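\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CK}{\mathcal{K}}
\DeclareMathOperator{\bh}{BH}
\DeclareMathOperator{\Tr}{Tr}

\title[Perfect sequences over small alphabets]{Existence of perfect sequences longer than the square of their alphabet size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the conjecture of Mow (1996), also stated for circulant Butson Hadamard matrices by Do Duc (2020), that a perfect sequence of length $N$ over the $h$-th roots of unity exists only if $N$ divides $h^2$.
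For every odd prime $p$ we construct a perfect sequence with $N=p^3(p+1)^2$ and $h=p(p+1)^2$, and another for which $p$ divides $N$ but does not divide $h$.
Our smallest example has $N=432$ and $h=48$.
We also disprove the weaker Heimiller--Frank conjecture $N\le h^2$: starting from the Mersenne prime $2^{61}-1$, we construct a perfect sequence with $N>1.99\,h^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A periodic sequence is perfect if all of its out-of-phase autocorrelations vanish.
Perfect sequences with entries in the group $\mu_h$ of $h$-th roots of unity are used in radar and in channel estimation, where one wants a long period $N$ and a small alphabet size $h$.
They are the same objects as generalized bent functions $\Z/N\Z\to\Z/h\Z$, and as circulant Butson Hadamard matrices in $\bh(N,h)$.

Heimiller \cite{Heimiller1961} and Frank and Zadoff \cite{FrankZadoff1962} constructed perfect sequences with $N=h^2$.
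The assertion that
\begin{equation}\label{eq:frank}
  N\le h^2
\end{equation}
for every perfect sequence is often called the Heimiller--Frank conjecture.
Other lengths were obtained by Chu \cite{Chu1972} and Milewski \cite{Milewski1983}.
Mow \cite{Mow1996} unified these constructions and conjectured that they account for all possible parameters, namely that a perfect sequence of length $N$ over $\mu_h$ exists only if
\begin{equation}\label{eq:mow}
  N\mid h^2
\end{equation}
and, when $N\equiv2\pmod4$, also $4\mid h$.
The same statement, in terms of Butson matrices, is Conjecture~3.1 of Do Duc \cite{DoDuc2020}.

The known results support the conjecture.
Do Duc and Schmidt \cite{DoDucSchmidt2019} proved it when $N$ is a prime power, and further necessary conditions appear in \cite{DoDuc2020}.
The case $h=2$ is the circulant Hadamard conjecture, a proof of which was announced this year by OpenAI; see \cite[Remark~5]{YingDeng2026}.
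Most recently, Ying and Deng \cite{YingDeng2026} proved that $N\equiv2\pmod 4$ forces $4\mid h$, and they record \eqref{eq:mow} as the part that remains open.

Our main result is that both \eqref{eq:frank} and \eqref{eq:mow} are false.

\begin{theorem}\label{thm:long}
  There are explicit integers $N$ and $h$ with
  \[
    \frac{N}{h^2}=\frac{2^{60}(2^{61}-1)}{(2^{60}+1)^2}>1.99
  \]
  for which a perfect sequence of length $N$ over $\mu_h$ exists.
\end{theorem}

The values of $N$ and $h$ are given in \eqref{eq:Nh}; the length has a little over $500$ decimal digits.
The divisibility \eqref{eq:mow} fails much earlier, and it fails at every odd prime.

\begin{theorem}\label{thm:small}
  Let $p$ be an odd prime and $h=p(p+1)^2$.
  \begin{enumerate}
    \item There is a perfect sequence of length $p^3(p+1)^2$ over $\mu_h$.
    \item If $p\equiv1\pmod4$, there is a perfect sequence of length $4p^3(p+1)^2$ over $\mu_h$.
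  \end{enumerate}
\end{theorem}

\begin{corollary}
  There are circulant matrices in $\bh(432,48)$ and in $\bh(18000,180)$.
\end{corollary}

For length $18000$, the smallest alphabet allowed by \eqref{eq:mow} has size $300$.
Thus Mow's formula for the minimum alphabet size fails as well.
In fact a prime divisor of the length need not divide the alphabet size at all.

\begin{theorem}\label{thm:coprime}
  Let $p$ be an odd prime and
  \[
    K=(p+1)(p^2+1)(p^2+p+1)(p^3+p^2+p-1),
  \]
  so that $p\nmid K$.
  Then there is a perfect sequence of length $p^2K^2$ over $\mu_{K^2}$.
\end{theorem}

Our proof of Theorem~\ref{thm:small} resembles the recent construction by Li, Ying, and Zhang \cite{LiYingZhang2026} of generalized bent functions in the exceptional case of Kumar, Scholtz, and Welch.
They take $n+1$ copies of $\Z/n\Z$, and put a quadratic phase on one copy and linear phases on the other $n$.
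The Fourier coefficients of the two kinds of fiber differ in modulus by the factor $\sqrt n$.
In their work the fibers are indexed by $\F_2^d$, where $n+1=2^d$, and the real characters of that group combine the two kinds into $1\pm i\sqrt n$.
We have a similar pattern of one quadratic fiber to $p$ linear fibers.
A cyclic index group has too few real characters for their argument, so we balance the two kinds differently: a conference sequence of length $p+1$, running across the linear fibers, supplies the missing factor $\sqrt p$.

The other ingredients are classical.
The conference and weighing sequences are those of Delsarte, Goethals, and Seidel \cite{DGS1971} and Berman \cite{Berman1978}.
Adding functions with disjoint spectra is the principle behind Frank sequences and the building sets of Davis and Jedwab \cite{DavisJedwab1997}.
Ong and Schmidt \cite{OngSchmidt2026} have recently used Gauss sums to construct Butson matrices invariant under noncyclic groups.

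As in \cite{LiYingZhang2026}, the normalized Fourier coefficients that arise need not be roots of unity.
That paper thereby answered a question of Armario, Egan, Kharaghani, and \'O~Cath\'ain, and left the cyclic case open.
Example~\ref{ex:432} gives a negative answer in the cyclic case too.

We do not know whether $N/h^2$ is bounded.
All our alphabet sizes have at least two prime divisors, so we obtain nothing about binary or quaternary sequences.

Section~\ref{sec:definitions} introduces the partial functions from which our sequences are assembled.
Section~\ref{sec:construction} proves Theorems~\ref{thm:small}, \ref{thm:coprime}, and~\ref{thm:long}, in that order.

\section{Perfect sequences and weighing sequences}\label{sec:definitions}

Put $\zeta_M=e^{2\pi i/M}$.
The Fourier transform of $f:\Z/M\Z\to\C$ is
\[
  \hat f(v)=\sum_{x\in\Z/M\Z}f(x)\zeta_M^{-vx},
\]
and on a product of cyclic groups we transform in each coordinate.
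The factors will always have pairwise coprime orders, so the product is again cyclic.

\begin{definition}[Perfect sequence]
  Let $G$ be a cyclic group of order $N$.
  A function $F:G\to\mu_h$ is a \emph{perfect sequence} of length $N$ over $\mu_h$ if $|\hat F(v)|^2=N$ for all $v$.
\end{definition}

By Fourier inversion this says that $\sum_xF(x+s)\overline{F(x)}=0$ for all $s\ne0$.
Equivalently, the circulant matrix $H=(F(x-y))_{x,y\in G}$ satisfies $HH^*=NI_N$, that is, $H\in\bh(N,h)$.

\begin{definition}[Patch]
  A \emph{patch} of \emph{level} $\lambda$ on $G$ is a function $f$ whose nonzero values are roots of unity and which satisfies $|\hat f(v)|^2\in\{0,\lambda\}$ for all $v$.
  Its \emph{spectrum} is the support of $\hat f$.
  We say that $f$ is \emph{over} $\mu_h$ if its nonzero values lie in $\mu_h$.
\end{definition}

Translating a patch changes neither its level nor its spectrum.
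A tensor product of patches is a patch; the levels multiply, and the supports and spectra are Cartesian products.

\begin{lemma}\label{lem:glue}
  Let $f_1,\dots,f_r$ be patches of level $N=|G|$ over $\mu_h$.
  If their supports partition $G$ and their spectra are pairwise disjoint, then $F=\sum_if_i$ is a perfect sequence over $\mu_h$.
\end{lemma}

\begin{proof}
  The function $F$ takes values in $\mu_h$, and $|\hat F(v)|^2\in\{0,N\}$ for all $v$.
  Parseval's identity gives $\sum_v|\hat F(v)|^2=N^2$, so the value $0$ does not occur.
\end{proof}

We use three elementary kinds of patch.
In each, $x_0$ is arbitrary and the function vanishes off the indicated coset.

\begin{lemma}\label{lem:elementary}
  Let $p$ be an odd prime.
  \begin{enumerate}
    \item For $c\mid M$ and $b\in\Z/c\Z$, the \emph{linear patch} $x_0+(M/c)y\mapsto\zeta_c^{by}$ on $\Z/M\Z$ has level $c^2$ and spectrum $\{v\equiv b\bmod c\}$.
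    \item The \emph{quadratic patch} $x_0+py\mapsto\zeta_p^{y^2}$ on $\Z/p^3\Z$ has level $p^3$ and spectrum $\{v\equiv0\bmod p\}$.
    \item The \emph{Legendre patch} $x_0+py\mapsto\bigl(\frac yp\bigr)$ on $\Z/p^2\Z$ has level $p$ and spectrum $\{v\not\equiv0\bmod p\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We may take $x_0=0$.
  Part (1) is the orthogonality of characters.
  In (2) the transform is $\sum_{y\bmod p^2}\zeta_p^{y^2}\zeta_{p^2}^{-vy}$.
  This vanishes unless $p\mid v$, and then it equals $p\sum_{y\bmod p}\zeta_p^{y^2-(v/p)y}$, which has modulus $p\sqrt p$.
  In (3) the transform is the Gauss sum $\sum_{y\bmod p}\bigl(\frac yp\bigr)\zeta_p^{-vy}$.
\end{proof}

Next we recall the weighing sequences of \cite{DGS1971,Berman1978}.
Let $Q>2$ be a prime power, let $k\ge2$, and put
\[
  n=\frac{Q^k-1}{Q-1},\qquad w=Q^{k-1}.
\]
Fix a primitive element $\alpha$ of $\F_{Q^k}$, so that $\alpha^n$ generates $\F_Q^\times$.
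With $\Tr$ the trace to $\F_Q$, define
\[
  S(Q,k)=\{j\in\Z/n\Z:\Tr(\alpha^j)\ne0\}.
\]
We call $n$ the \emph{length} of this set.
Its complement is a hyperplane of the projective space $\F_{Q^k}^\times/\F_Q^\times$.
Hence
\begin{equation}\label{eq:density}
  |S(Q,k)|=w,\qquad \frac{n-w}{n}<\frac1Q.
\end{equation}
For $k=2$ the complement is a single point.
For $k=3$ the translates of the complement are the lines of a projective plane of order $Q$ on $\Z/n\Z$.

\begin{lemma}\label{lem:weighing}
  Suppose that $cn\mid M$, and let $b\in\Z/c\Z$.
  Choose $\tau\in\mu_{Q-1}\setminus\{1\}$ and $\xi\in\C$ with
  \begin{equation}\label{eq:xi}
    \xi^n\tau=\zeta_c^{\,b}.
  \end{equation}
  Then there is a patch $f$ on $\Z/M\Z$ of level $c^2w$, with spectrum $\{v\equiv b\bmod c\}$ and support $\{\frac{M}{cn}j:j\bmod n\in S(Q,k)\}$.
  Its nonzero values lie in the group generated by $\tau$ and $\xi$, and $f(x+M/c)=\zeta_c^{\,b}f(x)$.
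\end{lemma}

\begin{proof}
  Let $\eta$ be the character of $\F_Q^\times$ with $\eta(\alpha^n)=\tau$, extended by $\eta(0)=0$.
  Put $W(j)=\eta(\Tr\alpha^j)$, so that $W(j+n)=\tau W(j)$.
  If $n\nmid s$, the linear forms $\Tr(\alpha^sx)$ and $\Tr(x)$ are independent over $\F_Q$.
  Since $\eta$ is nontrivial,
  \begin{equation}\label{eq:autocorrelation}
    \sum_{j=0}^{n-1}W(j+s)\overline{W(j)}
    =\frac1{Q-1}\sum_{x\in\F_{Q^k}}\eta(\Tr\alpha^sx)\,\overline{\eta(\Tr x)}=0.
  \end{equation}

  Define $f(\frac M{cn}j)=W(j)\xi^j$, and $f=0$ elsewhere.
  Replacing $j$ by $j+n$ multiplies the right side by $\zeta_c^{\,b}$, so $f$ is well defined.
  With $z=\xi\zeta_{cn}^{-v}$ we have
  \[
    \hat f(v)=\sum_{u=0}^{c-1}\zeta_c^{(b-v)u}\cdot\sum_{j=0}^{n-1}W(j)z^j .
  \]
  The first factor is $c$ if $v\equiv b\pmod c$, and $0$ otherwise.
  In the former case $z^n\tau=1$, so $W(j)z^j$ has period $n$.
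  By \eqref{eq:autocorrelation}, the second factor then has squared modulus
  \[
    \sum_{s=0}^{n-1}z^s\sum_{j=0}^{n-1}W(j+s)\overline{W(j)}=w.\qedhere
  \]
\end{proof}

Note that the support does not depend on $b$, $\tau$, or $\xi$.
This allows us to partition a group into supports first and to choose the spectra afterwards.
Each of our groups will have a factor $\Z/K^2\Z$, on which we use the following supports.

\begin{definition}[Block]\label{def:block}
  Let $s\ge0$, and let $S(Q_i,k_i)$, $1\le i\le s$, have pairwise coprime lengths $n_i$ whose product $n$ divides $K$.
  A translate $B$ of
  \[
    \frac K{n_1}S(Q_1,k_1)+\dots+\frac K{n_s}S(Q_s,k_s)\subseteq\Z/K\Z
  \]
  is a \emph{block} of \emph{length} $n$ and \emph{weight} $|B|=\prod_iQ_i^{k_i-1}$.
  For $s=0$ a block is a single point, of length and weight $1$.
  We write $\tilde B$ for the preimage of $B$ in $\Z/K^2\Z$.
\end{definition}

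\begin{lemma}\label{lem:block}
  For each block $B$ as above and each $b\in\Z/K\Z$, there is a patch $\phi_{B,b}$ on $\Z/K^2\Z$ with support $\tilde B$, level $K^2|B|$, and spectrum $\{v\equiv b\bmod K\}$.
  Moreover:
  \begin{enumerate}
    \item If $\gcd(Q_i-1,K)>1$ for all $i$, it can be taken over $\mu_{Kn}$.
    \item If $\gcd(Q_i-1,K/n)>1$ for all $i$, and $n\mid b$, it can be taken over $\mu_K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $s=0$ take a linear patch.
  Otherwise we may assume that $B$ is the untranslated sum.
  Let $f_i$ be the patch of Lemma~\ref{lem:weighing} for $(Q_i,k_i)$, with $M=K^2$, $c=K$, and parameters $\tau_i,\xi_i$.
  Put
  \[
    \phi_{B,b}=K^{1-s}f_1*\dots*f_s .
  \]
  Its transform is $K^{1-s}\prod_i\hat f_i$, which gives the stated level and spectrum.

  The $n_i$ are pairwise coprime, so each $z\in\tilde B$ has exactly $K^{s-1}$ representations $z=\sum_iz_i$ with $f_i(z_i)\ne0$ for all $i$, and the residues $z_i\bmod K$ are the same in all of them.
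  Since $f_i(x+K)=\zeta_K^{\,b}f_i(x)$, all of them give the same product $\prod_if_i(z_i)$.
  Hence $\phi_{B,b}(z)$ equals this product, and $\phi_{B,b}$ vanishes off $\tilde B$.

  In case (1) choose $\tau_i\in\mu_K$; then $\xi_i\in\mu_{Kn}$ by \eqref{eq:xi}.
  In case (2) choose $\tau_i\in\mu_{K/n}$; then $\xi_i^{n_i}\in\mu_{K/n}$, so $\xi_i\in\mu_K$.
\end{proof}

\section{Construction and proof}\label{sec:construction}

\subsection{One quadratic fiber to $p$ linear fibers}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Put $n=p+1$ and $K=tn$, where $t=1$ in part (1) and $t=2$ in part (2).
  Let $G=\Z/p^3\Z\times\Z/K^2\Z$.
  The group $\Z/K\Z$ consists of $t$ cosets of its subgroup of order $n$.
  Using $S(p,2)$, split each coset into a block of weight $p$ and a single point.
  Then $G$ is partitioned by the supports of the following patches, all of level $p^3K^2$.
  \begin{itemize}
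    \item For each single point $B$ and each of the $p$ cosets of $p\Z/p^3\Z$, take the quadratic patch on that coset, tensored with $\phi_{B,b}$.
    \item For each block $B$ of weight $p$ and each of the $p^2$ cosets of $p^2\Z/p^3\Z$, take a linear patch on that coset, tensored with $\phi_{B,b}$.
  \end{itemize}
  Each spectrum has the form $\{(v,v'):v\equiv a\bmod p,\ v'\equiv b\bmod K\}$.
  The pair $(a,b)$ may be chosen separately for each patch, subject only to $a=0$ for the first kind.
  There are $tp\le K$ patches of the first kind and $tp+tp^2=pK$ patches in all.
  So the pairs can be chosen distinct, and Lemma~\ref{lem:glue} gives a perfect sequence.

  It remains to see that each $\phi_{B,b}$ can be taken over $\mu_{n^2}$.
  For a single point this holds because $K\mid n^2$.
  For a block of weight $p$, Lemma~\ref{lem:weighing} shows that it suffices to find $\tau\ne1$ in $\mu_{p-1}\cap\mu_{n^2}$ with $\zeta_K^{\,b}/\tau\in\mu_n$.
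  If $\zeta_K^{\,b}\in\mu_n$, take $\tau=-1$.
  Otherwise $t=2$, so $4\mid p-1$ and $n\equiv2\pmod4$.
  Then $\zeta_K^{\,b}$ and $\zeta_4$ both lie in $\mu_{2n}\setminus\mu_n$, and we take $\tau=\zeta_4$.
\end{proof}

\begin{example}\label{ex:432}
  Here is a sequence of this kind for $p=3$.
  Define $W:\Z\to\{0,\pm1\}$ by $(W(0),\dots,W(3))=(0,1,1,-1)$ and $W(z+4)=-W(z)$.
  Let $0\le x<27$ and $0\le z<16$.
  If $4\mid z$, write $x=s+3y$ with $0\le s<3$, and put
  \[
    F(x,z)=\zeta_3^{y^2}\zeta_{16}^{sz}.
  \]
  If $4\nmid z$, write $x=s+9y$ with $0\le s<9$, write $s+3=4a+b$ with $0\le b<4$, and put
  \[
    F(x,z)=\zeta_3^{ay}\,W(z)\,\zeta_{16}^{(b+2)z}.
  \]
  Up to a root of unity, each Fourier coefficient of $F$ is either $12\sqrt{-3}$ or
  \[
    12(\zeta+\zeta^2-\zeta^3)=12(\pm\sqrt2\pm i),
  \]
  where $\zeta$ is a primitive eighth root of unity.
  So $F$ is a perfect sequence of length $432$ over $\mu_{48}$.
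  The normalized values $(\pm\sqrt2\pm i)/\sqrt3$ are not roots of unity, since their squares have minimal polynomial $X^2-\frac23X+1$.
\end{example}

\subsection{A prime that does not divide the alphabet size}

\begin{proof}[Proof of Theorem~\ref{thm:coprime}]
  Write $K=Lt$, where
  \[
    L=(p+1)(p^2+1)(p^2+p+1),\qquad t=p^3+p^2+p-1.
  \]
  Let $G=\Z/p^2\Z\times\Z/K^2\Z$ and $H=p\Z/p^2\Z$.
  We partition $\Z/p^2\Z\times\Z/K\Z$ into sets $A\times B$ of three types:
  \begin{enumerate}
    \item[(I)] $A$ is a coset of $H$, and $B$ is a single point;
    \item[(II)] $A$ is a coset of $H$ with one point removed, and $B$ is a block of weight $p$;
    \item[(III)] $A$ is a single point, and $B$ is a block of weight $p^2$.
  \end{enumerate}
  On $A$ we put the Legendre patch in type II and the constant $1$ in the other types, and we tensor with $\phi_{B,b}$.
  This gives a patch of level $p^2K^2$ supported on $A\times\tilde B$.
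  It can be taken over $\mu_{K^2}$ by Lemma~\ref{lem:block}(1), because $p$ is odd and $K$ is even.

  For a given $b$, the set $\{(v,v'):v'\equiv b\bmod K\}$ is the spectrum of one patch of type III.
  It is also the disjoint union of the spectra of one patch of type I and one of type II.
  Suppose that the partition has equally many sets of types I and II, say $r$ of each, and $r'$ sets of type III.
  Counting points gives $pr+p(p-1)r+p^2r'=p^2K$, so $r+r'=K$.
  The $K$ values of $b$ then suffice to make all spectra disjoint, and Lemma~\ref{lem:glue} applies.

  To find such a partition, let $X$, $X_1$, $X_2$, and $X'$ be the subgroups of $\Z/K\Z$ of orders $L$, $p+1$, $p^2+p+1$, and $(p+1)(p^2+1)$.
  Then $X=X'\oplus X_2$ and $X_1\subseteq X'$.
  We give two partitions of $H\times X$.
  The \emph{excess} of a partition is the number of sets of type II minus the number of type I.

  \emph{First partition.}
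  Consider the projective plane on $X_2$ given by $S(p,3)$, and index the $p+1$ lines through $0$ as $\ell_x$, $x\in X_1$.
  Put
  \[
    U=\{x+x':x\in X_1,\ x'\in X_2\setminus\ell_x\}.
  \]
  Fixing $x$ splits $U$ into $p+1$ blocks of weight $p^2$.
  Each $x'\ne0$ lies on exactly one $\ell_x$, so fixing $x'$ instead splits $U$ into $p^2+p$ blocks of weight $p$.
  Cover $\{0\}\times U$ by sets of type III and $(H\setminus\{0\})\times U$ by sets of type II.
  Use type I for the other $(p+1)^2$ points of $X_1\oplus X_2$.
  Doing this in each of the $p^2+1$ cosets of $X_1\oplus X_2$ in $X$ gives the excess $-(p+1)(p^2+1)$.

  \emph{Second partition.}
  Let $S_1\subset X_1$ and $S_2\subset X_2$ be blocks of weights $p$ and $p^2$.
  Cover $(H\setminus\{0\})\times(S_1+S_2)$ by $p^2$ sets of type II, and the rest of $H\times(X_1+S_2)$ by sets of type III.
  Do the same for each of the $p^2+1$ cosets of $X_1$ in $X'$.
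  There remains $X'+(X_2\setminus S_2)$, which is a union of $(p+1)^2$ cosets of the subgroup of order $p^2+1$.
  Using $S(p^2,2)$, split each of these into a block of weight $p^2$ and a single point.
  The block gives $p$ sets of type III and the point gives one of type I.
  The excess is
  \[
    p^2(p^2+1)-(p+1)^2=p^4-2p-1.
  \]

  The number of cosets of $H\times X$ is
  \[
    pt=(p^4-2p-1)+(p+1)(p^2+1).
  \]
  Use the first partition on $p^4-2p-1$ of them and the second on the others.
  The total excess is zero, as required.
\end{proof}

\subsection{A sequence longer than $h^2$}

In Theorem~\ref{thm:small} the prime $p$ contributes a factor $p$ to $N/h^2$, but the blocks of length $p+1$ cost more than this, because they require roots of unity of order $(p+1)^2$.
When $p+1$ is a power of $2$, we can place the conference sequence in a separate cyclic $2$-group, using only sixth roots of unity.
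The missing power of $2$ in the level is then supplied by blocks of length about $p/2$.
The points left uncovered by these blocks are handled with other lengths, which cost nothing by Lemma~\ref{lem:block}(2).

From now on $p$ is the Mersenne prime $2^{61}-1$, and $w=2^{60}=(p+1)/2$.
For $k\in\CK=\{2,3,5,7,11,13,31\}$ put
\[
  j_k=\frac{60}{k-1},\qquad n_k=\frac{2^{kj_k}-1}{2^{j_k}-1}.
\]
The values of $j_k$ are $60,30,15,10,6,5,2$, with sum $128$.
The set $S(2^{j_k},k)$ has length $n_k$ and size $w$.
In particular $n_2=w+1$.
Put also
\begin{gather*}
  n'=2^{58}+1,\qquad n''=\prod_{i=0}^4\bigl(4^{2^i}+1\bigr)=\frac{2^{64}-1}3,\\
  L=n'n''\prod_{k\in\CK}n_k,\qquad t=93^{30},\qquad K=Lt.
\end{gather*}
We have $2^{196}<t<2^{197}$.
We shall prove Theorem~\ref{thm:long} with
\begin{equation}\label{eq:Nh}
  N=2^{62}p^3K^2,\qquad h=2pKn_2,
\end{equation}
for which $N/h^2=pw/n_2^2$ is the stated ratio.

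\begin{lemma}\label{lem:coprime}
  The integers $n_k$ $(k\in\CK)$ and $n'$ are pairwise coprime, and $K$ is coprime to $2p$.
\end{lemma}

\begin{proof}
  The numbers $kj_k$ are $120,90,75,70,66,65,62$.
  By inspection, $\gcd(kj_k,lj_l)=\gcd(j_k,j_l)$ for distinct $k,l\in\CK$.
  If a prime $\ell$ divides $n_k$ and $n_l$, it follows that $2^{j_k}\equiv1\pmod\ell$.
  Then $n_k\equiv k\pmod\ell$, so $\ell=k$.
  Likewise $\ell=l$, a contradiction.

  Modulo a prime divisor $\ell$ of $n'$, the order of $2$ is $4$ or $116$.
  If also $\ell\mid n_k$, this order divides $kj_k$, which forces $\ell=5$ and $k=2$.
  But $n_2\equiv2\pmod5$.

  Finally, $2$ has order $61$ modulo $p$, while each of $n_k$, $n'$, $n''$ divides some $2^e-1$ with $61\nmid e$.
  So $L$ is coprime to $2p$, and so is $t$.
\end{proof}

Every block below has length $n$ dividing $L$, and is built from fields of order $Q=2^j$ with $j$ even or $j\in\{5,15\}$.
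Thus $Q-1$ is divisible by $3$ or by $31$.
Both primes divide $t$, and hence $K/n$.
So the gcd hypotheses of Lemma~\ref{lem:block} always hold.

\begin{lemma}\label{lem:partition}
  There is a partition of $\Z/K\Z$ into three families of blocks, as follows.
  \begin{enumerate}
    \item[(A)] For each $k\in\CK$ there are $x_k$ blocks of weight $w$ and length $n_k$, where
    \[
      x_3\le\frac K{n_2n_3},\qquad \sum_{k\ge5}x_k<2^{-150}K.
    \]
    \item[(B)] There are blocks of weight $4^{29}$ and length $n'$, covering $m'<2^{-128}K$ points.
    \item[(C)] There are blocks of weights $4^r$, $0\le r\le29$, and of lengths dividing $n''$, covering $m''<2^{-137}K$ points.
    If those of weight $4^r$ cover $e_r$ points, then
    \begin{equation}\label{eq:doubling}
      e_r\ge e_0+\dots+e_{r-1}\qquad(1\le r\le29).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Call the $t$ cosets of the subgroup of order $L$ \emph{rows}.
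  We first fill some rows with blocks for family (C).
  For $0\le r\le29$ write $r=\sum_{i\in I(r)}2^i$ in binary, and put
  \[
    n(r)=\prod_{i\in I(r)}\bigl(4^{2^i}+1\bigr).
  \]
  The factors are distinct Fermat numbers, so they are pairwise coprime.
  The subgroup of order $4^{2^i}+1$ is the union of a block of weight $4^{2^i}$ and a single point.
  Hence a coset of the subgroup of order $n(r)$ splits into blocks, one of weight $4^{r'}$ for each $r'$ with $I(r')\subseteq I(r)$.

  Define integers $c_{29},\dots,c_0$ successively by
  \[
    \sum_{r'\le29,\ I(r')\supseteq I(r)}c_{r'}=2^{29-r}.
  \]
  Since $\sum_{r<r'\le29}2^{29-r'}<2^{29-r}$, downward induction gives $0<c_r\le2^{29-r}$.
  For each $r$, take $c_rn(r)$ new rows, divide them into $c_rL$ cosets of the subgroup of order $n(r)$, and split each coset as above.
  Altogether this gives $2^{29-r}L$ blocks of weight $4^r$, covering $2^{29+r}L$ points.
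  The number of rows used is $\sum_r2^{29+r}=2^{59}-2^{29}<t$.

  Next let $X_1,\dots,X_8$ be the subgroups of orders $n_2,n_3,n_5,n_7,n_{11},n_{13},n_{31},n'$, in that order.
  Their sum is direct by Lemma~\ref{lem:coprime}.
  Let $S_i\subset X_i$ be the block given by the corresponding $S(2^{j_k},k)$ for $i\le7$, and by $S(2^{58},2)$ for $i=8$.
  The unused rows form a union of cosets of $X_1\oplus\dots\oplus X_8$.
  In each coset choose an origin, so that its points have coordinates $(z_1,\dots,z_8)$.
  Say that a point has \emph{stage} $i$ if $i$ is the first index with $z_i\in S_i$, and stage $9$ if there is no such index.
  For $i\le8$ the points of stage $i$ form a disjoint union of translates of $S_i$.
  Stages $1$ to $7$ give family (A), and stage $8$ gives family (B).
  The points of stage $9$ are added to family (C) as blocks of weight $1$.

  The proportion of points of stage $2$ in each coset is $w/(n_2n_3)$, which gives the bound on $x_3$.
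  By \eqref{eq:density}, the proportions of points of stage at least $3$, at least $8$, and equal to $9$ are less than $2^{-90}$, $2^{-128}$, and $2^{-186}$, respectively.
  The first two estimates give the bounds on $\sum_{k\ge5}x_k$ and $m'$.
  The third shows that fewer than $2^{-186}tL<2^{29}L$ points have stage $9$.
  Thus $e_0\le2^{30}L$, while $e_r=2^{29+r}L$ for $r\ge1$.
  This proves \eqref{eq:doubling}, and $m''\le2^{59}L<2^{-137}K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
  By Lemma~\ref{lem:coprime}, the group
  \[
    G=P\times T\times\Z/K^2\Z,\qquad P=\Z/p^3\Z,\quad T=\Z/2^{62}\Z,
  \]
  is cyclic of order $N$.

  \emph{Step 1: patches on $T$.}
  For $1\le d\le31$ let $T_d$ be the subgroup of $T$ of order $2^d$.
  On each coset of $T_d$ there are two linear patches over $\mu_2$, one constant and one alternating.
  They have level $4^d$, and their spectra are the classes $0$ and $2^{d-1}$ modulo $2^d$.
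  We call them the \emph{sign patches of depth} $d$.

  Now apply Lemma~\ref{lem:weighing} on $T$ with $(Q,k)=(p,2)$, $n=2^{61}$, and $c=2$.
  For $b=1$ take $\tau=-1$ and $\xi=1$.
  For $b=0$ take $\tau=\xi=\zeta_3$, which is allowed because $3$ divides both $p-1$ and $2^{61}+1$.
  We obtain two \emph{conference patches} over $\mu_6$, of level $4p$, whose spectra are the odd and the even residues.
  They have the same support, and its complement $E$ is a coset of $T_1$.

  \emph{Step 2: the supports.}
  Take the partition of Lemma~\ref{lem:partition}.
  For each block $B$ we partition $P\times T\times\tilde B$ into supports of patches of level $N$.
  Each patch is the tensor product of a patch on $P$, a patch on $T$, and some $\phi_{B,b}$.

  If $B$ is in family (A), we use two kinds.
  \begin{itemize}
    \item A linear patch on a coset of $p^2P$, with a conference patch.
    There are $p^2$ of these, of level $p^2\cdot4p\cdot K^2w=N$.
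    We call them \emph{L-patches}.
    \item The quadratic patch on a coset of $pP$, with a sign patch of depth $1$ on $E$.
    There are $p$ of these, of level $p^3\cdot4\cdot K^2w=N$.
    We call them \emph{Q-patches of depth} $1$.
  \end{itemize}
  If $B$ is in family (B) or (C), write its weight as $4^{31-d}$, where $2\le d\le31$.
  We use the quadratic patch on a coset of $pP$, with a sign patch on a coset of $T_d$.
  The level is $p^3\cdot4^d\cdot K^24^{31-d}=N$.
  We call these \emph{Q-patches of depth} $d$.
  The block $B$ gives
  \begin{equation}\label{eq:count}
    p\,2^{62-d}=p\,2^d\,|B|
  \end{equation}
  of them.

  The supports now partition $G$.
  For each patch separately we may still choose $b$, which of the two patches on $T$ to use, and, for an L-patch, the linear patch on $P$.
  We must make the spectra disjoint while keeping all values in $\mu_h$.

  For $(a,\epsilon,b)\in\Z/p\Z\times\Z/2\Z\times\Z/K\Z$, call the set
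  \[
    \{(v_1,v_2,v_3):v_1\equiv a\bmod p,\ v_2\equiv\epsilon\bmod2,\ v_3\equiv b\bmod K\}
  \]
  the \emph{slot} $(a,\epsilon,b)$.
  The spectrum of an L-patch can be any slot.
  That of a Q-patch of depth $1$ can be any slot with $a=0$.
  For $2\le d\le31$, the even residues in $T$ are the disjoint union of the classes
  \[
    2\bmod4,\quad4\bmod8,\quad\dots,\quad2^{d-1}\bmod2^d,\quad0\bmod2^d.
  \]
  So a slot $(0,0,b)$ can be partitioned into the spectra of one Q-patch of each depth $2,\dots,d-1$ and two Q-patches of depth $d$.
  Call such a set of patches a \emph{bundle of depth} $d$.

  \emph{Step 3: forming bundles.}
  By \eqref{eq:count}, family (B) gives $4pm'$ patches of depth $2$.
  They form $2pm'$ bundles of depth $2$.

  Family (C) gives $p\,2^de_{31-d}$ patches of depth $d$.
  Put
  \[
    u_d=p\,2^{d-1}(e_0+\dots+e_{31-d})\quad(2\le d\le31),\qquad u_{32}=0.
  \]
  Then $u_d\ge u_{d+1}$ by \eqref{eq:doubling}.
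  Take $u_d-u_{d+1}$ bundles of depth $d$, for each $d$.
  The number of patches of depth $d$ that they require is
  \[
    2(u_d-u_{d+1})+u_{d+1}=p\,2^de_{31-d}.
  \]
  So the patches from family (C) split exactly into $u_2=2pm''$ bundles.

  \emph{Step 4: reserving residues.}
  We choose pairwise disjoint subsets $R_k$ $(k\in\CK,\ k\ge3)$, $R'$, and $R''$ of $\Z/K\Z$.
  They are to consist of multiples of $n_k$, $n'$, and $n''$, respectively, and to have sizes
  \[
    |R_k|=n_2x_k,\qquad|R'|=2pm',\qquad|R''|=2pm''.
  \]
  The set $R_3$ exists because $n_2x_3\le K/n_3$.
  By Lemma~\ref{lem:partition}, the other sizes add up to less than
  \begin{equation}\label{eq:demand}
    (2^{-89}+2^{-66}+2^{-75})K<2^{-65}K.
  \end{equation}
  Let $n$ be one of the moduli $n_k$ $(k\ge5)$, $n'$, $n''$.
  Then $n<2^{63}$.
  Also $n_3\nmid n$, by Lemma~\ref{lem:coprime} and because $3$ divides $n_3$ but not $n''$.
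  Hence at least half of the $K/n$ multiples of $n$ are not multiples of $n_3$.
  This leaves more than $2^{-64}K$ candidates outside $R_3$ for each set.
  By \eqref{eq:demand}, the sets can be chosen one after another.

  \emph{Step 5: assigning slots.}
  We give each bundle, each Q-patch of depth $1$, and each L-patch a slot of its own.

  First, give the bundles from families (B) and (C) the slots $(0,0,b)$ with $b\in R'$ and $b\in R''$, respectively.

  Second, let $k\ge3$.
  The blocks of length $n_k$ in family (A) give $px_k$ Q-patches and $p^2x_k$ L-patches.
  Since $2n_2=p+3$, the slots with $b\in R_k$ comprise $(p+3)x_k$ with $a=0$ and $(p-1)(p+3)x_k\ge p^2x_k$ with $a\ne0$.
  Place the Q-patches in slots of the former kind and the L-patches in slots of the latter kind.

  Third, place the Q-patches from the blocks of length $n_2$ in unused slots with $a=0$.
  To see that there are enough, put $x=\sum_kx_k$ and $m=m'+m''$, so that $wx+m=K$.
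  There are $2K$ slots with $a=0$.
  By \eqref{eq:demand}, the total number needed so far is
  \[
    px+2pm<\frac{2pK}{p+1}+2^{-65}K=\bigl(2-2^{-60}+2^{-65}\bigr)K<2K.
  \]

  Finally, place the L-patches from the blocks of length $n_2$ in the remaining slots.
  This is possible because the number of slots needed in all is
  \[
    p(p+1)x+2pm=2p(wx+m)=2pK,
  \]
  which is the number of slots.
  The spectra are now pairwise disjoint.

  \emph{Step 6: the alphabet.}
  The factors on $P$ are over $\mu_p$, and those on $T$ are over $\mu_6\subseteq\mu_{2K}$.
  If $B$ has length $n_2$, then $\phi_{B,b}$ can be taken over $\mu_{Kn_2}$ by Lemma~\ref{lem:block}(1).
  Every other block is used only with residues $b$ divisible by its length, so $\phi_{B,b}$ can be taken over $\mu_K$ by Lemma~\ref{lem:block}(2).
  Thus all patches are over $\mu_h$ with $h=2pKn_2$.
  By Lemma~\ref{lem:glue}, their sum is a perfect sequence of length $N$ over $\mu_h$.
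\end{proof}

\end{document}
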